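\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\card}{\operatorname{card}}
\newcommand{\asto}{\overset{a.s.}\longrightarrow}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Dominated colors in randomly reinforced urns]{Which colors are dominated\\in a randomly reinforced urn?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The colors of an urn range over a Polish space and its initial
composition is a finite measure $\nu$. Whenever color $x$ comes out, it
gets a random reinforcement with mean proportional to $m(x)$. If there
are finitely many colors, those which die out are those which do not
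maximize $m$. If there are infinitely many, the maximizers often form a
$\nu$-null set. We prove that, in every case, the proportion of a set
$B$ of colors vanishes a.s.\ if and only if
\begin{gather*}
\int_B g(1/m)\,d\nu<\infty,\quad\text{where}\\
g(z)=\phi(z)\int_z^\infty\frac{ds}{\phi(s)^2},\qquad
\phi(z)=\int(z-1/m)^+\,d\nu,
\end{gather*}
and $g=\infty$ where $\phi=0$. When the maximizers are $\nu$-null, a.s.\
the urn is asymptotically carried by two colors, which keep changing.
No regularity or tail condition is imposed on $(\nu,m)$, and the
reinforcements may be dependent and differently distributed. Under a
homogeneity condition, the successive leading colors form a
determinantal process with an explicit kernel. We obtain the asymptotic
law of the leader at time $n$, a CLT for the number of leaders, and a
characterization of the urns whose composition converges.
\end{abstract}

\maketitle

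\section{The problem}\label{prob}

The colors of an urn are the points of a Polish space $S$. The initial
composition is a Borel measure $\nu$ with total mass
$\theta\in(0,\infty)$. The $n$-th draw gives a color $X_n$, and the
amount of that color is then increased by a random quantity $A_n\geq 0$.
Let
\begin{equation*}
Z_n=\frac{\nu+\sum_{k=1}^nA_k\,\delta_{X_k}}{\theta+\sum_{k=1}^nA_k}
\quad\text{and}\quad M_n=\frac1n\sum_{k=1}^n\delta_{X_k}.
\end{equation*}
Thus $Z_n$ is the conditional law of $X_{n+1}$ given the past, and $M_n$
is the empirical measure. The mean reinforcement of color $x$ is
proportional to $m(x)$, where $m:S\to(0,\infty)$ is a Borel function. Put
\begin{equation*}
m^*=\nu\text{-ess sup}\,m\in(0,\infty]\quad\text{and}\quad D=\{m=m^*\}.
\end{equation*}
A Borel set $B\subset S$ is called {\em dominated} if $Z_n(B)\asto 0$.

For finite $S$, such urns are well understood. Berti, Crimaldi,
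Pratelli and Rigo \cite{BCPR} show that $Z_n$ has an a.s.\ limit which
charges precisely the colors in $D$, that the other colors vanish at a
polynomial rate, and that CLT's hold once those colors are discarded.
In particular, the dominated sets are the sets which miss $D$.

For infinite $S$, this description breaks down. Quite often
$\nu(D)=0$, so that every color ever drawn is worse than some color
drawn later. Each single color is then dominated, while $S$ is not.

We want to find the dominated sets for an arbitrary pair $(\nu,m)$,
and to describe $Z_n$ and $M_n$ when $\nu(D)=0$.

\section{Motivations}\label{mot}

In a clinical trial, colors are treatments and reinforcements are
responses. The appeal of the urn is that it ends up assigning the best
treatments; see \cite{MF}, \cite{MPS}. Accordingly, the inference in
\cite{BCPR} has two targets, the set of non dominated colors and their
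limit proportions. Suppose now that a treatment is a dose, $\nu$ has a
density and $m$ attains its maximum at finitely many points. Then
$\nu(D)=0$. Before looking for a CLT, one has to ask whether limit
proportions exist, and which of the best doses remain in use. The same
questions arise in species sampling, where $Z_n$ is a predictive
distribution.

The answers differ sharply from the finite case. The urn does not
split the patients among the best doses. It assigns almost all of them
to one dose for a long time, and then moves to another. Which regions
of $S$ it returns to is decided by an integral test. In particular,
$Z_n$ may diverge a.s.\ even if $m$ is smooth; see Example \ref{ex1}.

Two earlier papers are closest to this one. Sariev, Fortini and
Petrone \cite{SFP} study urns with dominant colors on general color
spaces. They prove convergence in total variation when the best colors
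are separated from the rest by a gap in the mean. Without a gap, they
show that the urn concentrates near $D$. This does not tell how the
mass is arranged near $D$, or whether $Z_n$ converges. Bj\"ornberg,
Mailler, M\"orters and Ueltschi \cite{BMMU} treat the disordered Chinese
restaurant, which is the case $A_n=m(X_n)$. For laws of $m$ in the
three extreme value classes, they prove that one color takes the whole
urn in probability and two colors do so a.s. This is an analogue of
the two cities theorem of \cite{KLMS}.

We show that the two-color phenomenon needs no extreme value
hypothesis. It occurs whenever $\nu(D)=0$, also for random and history
dependent reinforcements. We then identify the colors involved. As far
as we know, neither the integral test nor the determinantal law of the
leaders was available before, even in the setting of \cite{BMMU}. For
finitely many colors, further results are in \cite{AMS}, \cite{J},
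\cite{ZHCC}.

Some ideas are borrowed. The passage to continuous time goes back to
\cite{AK}, and colors are viewed in \cite{BMMU} as competing exponentials
started at Poisson times. The Markov property along the boundary of a
Poisson convex hull is due to Groeneboom \cite{G}. That a Markov chain
without loops is determinantal is a general fact \cite{B}. What matters
here is that the kernel is symmetric and can be computed for every
$(\nu,m)$.

One restriction should be pointed out. We let the means vary in time
only through a factor common to all colors, whereas \cite{BCPR} allows
the means of dominated colors to fluctuate separately. Our results
complement the CLT's of \cite{BCPR} and do not contain them.

Section \ref{prel} is a reminder on determinantal processes. The
results (Theorems \ref{main} and \ref{exact}) are in Section \ref{res},
together with corollaries and examples. The two theorems are proved in
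Section \ref{proofs}, except for a martingale estimate which is left
to the Appendix.

\section{Determinantal processes}\label{prel}

Let $(L_r:r\geq1)$ be a sequence of distinct random points of $S$ and
\begin{equation*}
\LL(B)=\card\{r:L_r\in B\}.
\end{equation*}
The sequence is {\em determinantal} with kernel $K$, with respect to
$\nu$, if
\begin{equation*}
E\sum_{r_1,\ldots,r_k\text{ distinct}}f(L_{r_1},\ldots,L_{r_k})
=\int f(x_1,\ldots,x_k)\,\det\bigl[K(x_i,x_j)\bigr]\,d\nu^k
\end{equation*}
for all $k\geq1$ and Borel $f\geq0$. We need one well known property;
see \cite{HKPV}.

\begin{lem}\label{bern}
Suppose $K(x,x')=\langle f_x,f_{x'}\rangle$, where $x\mapsto f_x$ is a
measurable map into a real separable Hilbert space. If
$\int_BK(x,x)\,\nu(dx)<\infty$, then $\LL(B)$ is distributed as a sum of
independent indicators, and
\begin{equation*}
E\LL(B)=\int_BK(x,x)\,\nu(dx),\qquad
\operatorname{var}\LL(B)=E\LL(B)-\int_{B\times B}K^2\,d\nu^2.
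\end{equation*}
\end{lem}

\begin{proof}
The moments come from $k=1,2$ in the definition. The operator
$T=\int_Bf_x\otimes f_x\,\nu(dx)$ is positive and of trace class, and
$E\binom{\LL(B)}{k}$ is the trace of its $k$-th exterior power. Hence
$E(1+z)^{\LL(B)}=\prod_l(1+z\,e_l)$, where the $e_l$ are the eigenvalues
of $T$. The left side is positive for $z>-1$, so $e_l\leq1$ for all $l$.
\end{proof}

\section{Main results}\label{res}

Let $\mathcal{G}_n=\sigma(X_k,A_k:k\leq n)$ and
$\mathcal{H}_n=\mathcal{G}_{n-1}\vee\sigma(X_n)$. Our standing assumption
is that, for some constants $\eta>0$ and $1\leq c_n\leq\beta$,
\begin{gather}\label{ass}
P(X_n\in\cdot\mid\mathcal{G}_{n-1})=Z_{n-1},\qquad
E(A_n\mid\mathcal{H}_n)=c_n\,m(X_n),\\
E(A_n^2\mid\mathcal{H}_n)\leq\beta\,m(X_n)\bigl(1+m(X_n)\bigr),\notag\\
P\bigl(0<A_n<\epsilon\,m(X_n)\mid\mathcal{H}_n\bigr)\leq\beta\,\epsilon^\eta
\quad\text{for }0<\epsilon<1.\notag
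\end{gather}
The $c_n$ describe a time trend and need not converge. The last line
prevents new colors from entering too often with a tiny positive mass.
The last two lines are satisfied, for a suitable $\beta$, by uniformly
bounded integer valued reinforcements. They are also satisfied by
$A_n=m(X_n)$, for any $m$.

Write $v=1/m$ and $v_*=1/m^*$. Define
\begin{equation*}
\phi(z)=\int(z-v)^+\,d\nu,
\end{equation*}
a convex function with right derivative $\phi'(z)=\nu\{v\leq z\}$. It is
positive exactly for $z>v_*$. For such $z$, let
\begin{equation*}
\psi(z)=\int_z^\infty\frac{ds}{\phi(s)^2},\qquad g(z)=\phi(z)\,\psi(z),
\qquad w(z)=g(z)\,\phi'(z).
\end{equation*}
Set $g(z)=\infty$ for $z\leq v_*$, and
\begin{equation*}
I(B)=\int_Bg(v)\,d\nu.
\end{equation*}
The measure $I$ does not change if $\nu$ is multiplied by a constant.

\begin{lem}\label{calc}
For $v_*<z<z_1$, one has $0<w(z)\leq1$, $I\{v\geq z\}\leq\theta/\phi'(z)$,
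and
\begin{gather}
I\{z<v\leq z_1\}=w(z_1)-w(z)+\int_z^{z_1}(1-w)\,\frac{\phi'}{\phi}\,ds,\label{parts}\\
I\{z\leq v\leq z_1\}\leq2+\frac14\log\frac{\psi(z)}{\psi(z_1)}.\label{quarter}
\end{gather}
\end{lem}

\begin{proof}
Since $\phi'$ increases,
$\phi'(z)\psi(z)\leq\int_z^\infty\phi'/\phi^2=1/\phi(z)$. This gives the
first two claims, as well as $I\{v=z\}\leq1$. The product rule gives
$dw=g\,d\phi'-(1-w)(\phi'/\phi)\,ds$, which is \eqref{parts}. Finally,
$1-w\leq1/(4w)$ and $\phi'/(w\phi)=-(\log\psi)'$, whence
\eqref{quarter}.
\end{proof}

In the next two theorems, auxiliary random variables may live on an
extension of the probability space.

\begin{thm}\label{main}
Under \eqref{ass}, a Borel set $B$ is dominated if and only if
$I(B)<\infty$. More precisely:
\begin{itemize}
\item[(a)] If $\nu(D)>0$, then $Z_n$ and $M_n$ converge a.s., in total
variation, to the same discrete random probability measure $Z$.
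Moreover, $Z(B)>0$ a.s.\ if $\nu(B\cap D)>0$, and $Z(B)=0$ a.s.\
otherwise.

\item[(b)] If $\nu(D)=0$, there are random colors $L_r$, with $m(L_r)$
strictly increasing to $m^*$, and random integers $n_r\uparrow\infty$,
such that
\begin{equation}\label{two}
Z_{n_r}\{L_r\}\asto1\quad\text{and}\quad
\min_{n_r\leq n\leq n_{r+1}}Z_n\{L_r,L_{r+1}\}\asto1.
\end{equation}
The same holds with $M$ in place of $Z$. Moreover, $\LL(B)<\infty$
a.s.\ if $I(B)<\infty$, and $\LL(B)=\infty$ a.s.\ otherwise. Thus, a.s.,
\begin{equation*}
\limsup_nZ_n(B)=\limsup_nM_n(B)=
\begin{cases}0&\text{if }I(B)<\infty,\\1&\text{if }I(B)=\infty.\end{cases}
\end{equation*}
\end{itemize}
\end{thm}

Two colors are really needed in (b). Indeed, $M_n\{L_r\}$ goes from
near 1 to near 0 by steps of size at most $1/n$, so that
$\liminf_n\max_xM_n\{x\}=1/2$ a.s.

We call the $L_r$ the {\em leading colors}. By \eqref{two}, up to
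finitely many exceptions, they are the colors which at some time hold
an absolute majority. Let
\begin{equation*}
R_n=\card\{x:Z_k\{x\}>1/2\text{ for some }k\leq n\}.
\end{equation*}
The law of the leading colors can be found exactly if, for some Borel
function $p:S\to(0,1]$,
\begin{equation}\label{hom}
c_n=1\quad\text{and}\quad P(A_n>0\mid\mathcal{H}_n)=p(X_n)
\quad\text{for all }n.
\end{equation}
This covers the usual model, where the conditional law of $A_n$ depends
on $X_n$ only. For $x,x'\in\{m<m^*\}$, $y>0$ and $n\geq2$, define
\begin{gather*}
Q(x,dx')=\frac{\bigl(v(x)-v(x')\bigr)^+}{\phi(v(x))}\,\nu(dx'),\\
K(x,x')=\sqrt{\phi(v(x))\,\phi(v(x'))}\;\psi\bigl(v(x)\vee v(x')\bigr),\\
\pi_y(dx)=\Bigl(y\int_{v(x)}^\infty e^{-y\phi(z)}\,dz\Bigr)\nu(dx),\qquad
B_n=\Bigl\{\phi(v)\geq\frac1{\log n}\Bigr\}.
\end{gather*}
{\em In Theorem \ref{exact} and Corollary \ref{clt}, the measure $\nu$ is
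replaced by $p(x)\,\nu(dx)$ in these definitions and in those of
$\theta,\phi,\psi,g,w,I$.} Nothing changes, of course, if the $A_n$ are
strictly positive.

\begin{thm}\label{exact}
Suppose \eqref{ass} and \eqref{hom} hold and $\nu(D)=0$. The leading
colors can be chosen so that the following statements are true.
\begin{itemize}
\item[(a)] $(L_r)$ is a Markov chain with transition kernel $Q$. It is
determinantal with kernel $K$ with respect to $p(x)\,\nu(dx)$.

\item[(b)] There are random colors $\Lambda_n$, with law $\pi_{\log n}$,
such that
\begin{equation*}
Z_n\{\Lambda_n\}\overset{P}\longrightarrow1\quad\text{and}\quad
M_n\{\Lambda_n\}\overset{P}\longrightarrow1.
\end{equation*}
In particular, $\sup_B\abs{P(X_{n+1}\in B)-\pi_{\log n}(B)}\to0$.

\item[(c)] The sequence $R_n-\LL(B_n)$ is tight.
\end{itemize}
\end{thm}

Before turning to proofs, we draw some consequences. The first one
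settles when the predictive distributions converge.

\begin{cor}\label{conv}
Under \eqref{ass}, the probability that $Z_n$ converges weakly is 0 or
1. It is 1 if and only if either $\nu(D)>0$, or there is $x_0\in S$ such
that $I(G^c)<\infty$ for every open $G\ni x_0$. In the second case the
limit is $\delta_{x_0}$.
\end{cor}

\begin{proof}
Both conditions are sufficient by Theorem \ref{main}. Suppose
$\nu(D)=0$ and $Z_n$ converges with positive probability. On this event,
$\delta_{L_r}$ converges by \eqref{two}, and hence so does $L_r$.
Outside a null set, $\LL(G^c)<\infty$ is equivalent to $I(G^c)<\infty$
for all $G$ in a countable base of $S$. Take $x_0=\lim_rL_r(\omega)$ for
any one $\omega$ with both properties.
\end{proof}

\begin{cor}\label{clt}
In the setting of Theorem \ref{exact}, let $I_n=I(B_n)$ and
$V_n=\operatorname{var}\LL(B_n)$. Then $I_n\leq\frac12\log\log n+O(1)$,
and
\begin{equation*}
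\frac{R_n-I_n}{\sqrt{V_n}}\longrightarrow\mathcal{N}(0,1)
\quad\text{in distribution, provided }V_n\to\infty.
\end{equation*}
If $s\mapsto\phi'(v_*+s)$ is regularly varying at 0 with index
$\alpha>0$, then
\begin{equation*}
I_n\sim\frac{\alpha}{2\alpha+1}\,\log\log n\quad\text{and}\quad
V_n\sim\frac{\alpha\,(2\alpha^2+2\alpha+1)}{(2\alpha+1)^3}\,\log\log n.
\end{equation*}
In particular, the universal constant $\frac12$ cannot be lowered.
\end{cor}

\begin{proof}
We write $\nu$ for $p(x)\,\nu(dx)$. Lemma \ref{bern} applies to $K$, with
$f_x\in L^2(0,\infty)$ equal to $\sqrt{\phi(v(x))}$ times the indicator
of $(0,\psi(v(x)))$. So the CLT follows from Theorem \ref{exact}(c) and
Lindeberg's theorem. Next, $B_n=\{v\geq z_n\}$ where
$\phi(z_n)=1/\log n$. Since $\psi(z_n)=O(\log^2n)$, the bound on $I_n$
follows from \eqref{quarter}.

Under regular variation, as $s=z-v_*\downarrow0$, Karamata's theorem
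gives
\begin{equation*}
\phi(z)\sim\frac{s\,\phi'(z)}{\alpha+1},\qquad
\psi(z)\sim\frac{s}{(2\alpha+1)\,\phi(z)^2},\qquad
\int_{v_*}^z(\phi')^2\sim\frac{s\,\phi'(z)^2}{2\alpha+1}.
\end{equation*}
Hence $w(z)\to w_0:=(\alpha+1)/(2\alpha+1)$, and \eqref{parts} yields
$I_n\sim(1-w_0)\log\log n$. Let
\begin{equation*}
H(z)=\int_{\{v\leq z\}}\phi(v)\,d\nu=\phi(z)\phi'(z)-\int_{v_*}^z(\phi')^2.
\end{equation*}
Then $\psi H\leq1$, $\psi(z)H(z)\to w_0(1-w_0)$ as $z\downarrow v_*$, and
\begin{equation*}
\int_{B_n\times B_n}K^2\,d\nu^2
=\int_{B_n}\psi(v)\,\bigl\{H(v)+H(v-)-2H(z_n-)\bigr\}\,dI.
\end{equation*}
On $B_n$ we have $\psi(v)H(z_n-)\leq\psi(v)/\psi(z_n)\leq1$. By
\eqref{quarter}, this ratio exceeds a given $\epsilon>0$ only on a part
of $B_n$ whose $I$-measure is bounded in $n$. Thus the last term
contributes $o(I_n)$, and $V_n\sim\{1-2w_0(1-w_0)\}\,I_n$.
\end{proof}

\begin{ex}\label{ex1} {\bf (Several best doses).}
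Let $S=[0,1]^k$ and let $\nu$ have a continuous density $f>0$. Suppose
$m$ is of class $C^2$ and has $q\geq2$ maximizers $x_1,\ldots,x_q$, all
interior and with nonsingular Hessian. Take disjoint neighborhoods
$G_l$ of the $x_l$. By Taylor's formula, $\phi'(v_*+s)$ is regularly
varying with index $k/2$, and
\begin{equation*}
\frac{\nu(G_l\cap\{v\leq z\})}{\phi'(z)}\longrightarrow b_l
\quad\text{as }z\downarrow v_*,
\end{equation*}
where the $b_l$ are proportional to
$f(x_l)\,\abs{\det\nabla^2m(x_l)}^{-1/2}$ and sum to 1. As $g=w/\phi'$
and $w\to w_0$, the quantity $I(G_l\cap\{v_*<v\leq z\})$ stays away from
0. Hence $I(G_l)=\infty$. Under \eqref{ass}, therefore,
\begin{equation*}
\liminf_nM_n(G_l)=0\quad\text{and}\quad\limsup_nM_n(G_l)=1
\quad\text{a.s.\ for every }l.
\end{equation*}
There are no limit proportions to be estimated. If $c_n=1$ and $A_n>0$,
one still has $P(X_n\in G_l)\to b_l$, because
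\begin{equation}\label{piB}
\pi_y(B)=y\int_{v_*}^\infty e^{-y\phi(z)}\,\nu(B\cap\{v\leq z\})\,dz.
\end{equation}
\end{ex}

\begin{ex}\label{ex2} {\bf (Two borderline sets).}
Suppose that, for some $\kappa>0$ and all small $s$,
\begin{equation*}
\nu(B^c\cap\{v\leq v_*+s\})=s,\qquad
\nu(B\cap\{v\leq v_*+s\})=s\,\abs{\log s}^{-\kappa}.
\end{equation*}
Then $g(v_*+s)\sim2/(3s)$, so that $B$ is dominated if and only if
$\kappa>1$. On the other hand, if $c_n=1$ and $A_n>0$, formula
\eqref{piB} gives $Z_n(B)\overset{P}\longrightarrow0$ for every
$\kappa>0$.

Next, let $S=\{1,2,\ldots\}$, $\nu\{j\}=a_j=e^{-j^2}$ and
\begin{equation*}
v(2l-1)=1+\frac1l,\qquad v(2l)=v(2l-1)-d_l,\qquad
d_l=\frac{a_{2l+1}}{2l(l+1)}.
\end{equation*}
Here $\phi(v(2l))\geq d_l$, so that
$g(v(2l))\leq1+g(v(2l-1))\leq1+1/a_{2l-1}$. It follows that the even
colors form a dominated set, although $m$ is strictly increasing on
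$S$.
\end{ex}

\begin{ex}\label{ex3} {\bf (The disordered Chinese restaurant).}
Let $\mu$ be any law on $(0,\infty)$. Take $S=(0,\infty)\times[0,1]$,
$\nu=\theta\,\mu\times\text{Lebesgue}$, $m$ the first coordinate and
$A_n=m(X_n)$. The atoms of $M_n$ are the relative table sizes of
\cite{BMMU}. By Theorem \ref{main}, the share of the two largest tables
tends to 1 a.s.\ {\em if and only if} $\mu$ has no atom at its essential
supremum. In that case, by Theorem \ref{exact}, the share of the largest
table tends to 1 in probability.
\end{ex}

\section{Proofs of Theorems \ref{main} and \ref{exact}}\label{proofs}

On a logarithmic scale, the urn will turn out to be close to a family
of random lines. We begin with two propositions on such lines.

Let $(\tau_i,\xi_i,U_i)$, with $\tau_1<\tau_2<\ldots$, be the points of a
Poisson process on $(0,\infty)\times S\times(0,1)$ with intensity
$d\tau\,\nu(dx)\,du$. Fix $0<m_0<m^*/2$ and define
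\begin{equation*}
\gamma=\frac{m_0}{\beta\,(1+m_0)},\qquad m_i=m(\xi_i),\qquad
\ell_i(t)=m_i\,(t-\tau_i).
\end{equation*}
Call $i$ {\em marked} if $U_i\leq\gamma$. Let $\overline{m}_i$ be the
maximum of $m_l$ over the marked $l<i$ (zero if there are none), and call
$i$ a {\em candidate} if $m_i>\overline{m}_i$. The number $Y$ of marked
$l<i$ is binomial with parameters $i-1$ and $\gamma$. By exchangeability,
for $k>i$,
\begin{gather}
P(m_i>\overline{m}_i)\leq E\frac1{Y+1}\leq\frac1{\gamma\,i},\label{cand1}\\
P(m_i\wedge m_k>\overline{m}_i)\leq E\frac2{(Y+1)(Y+2)}
\leq\frac2{(\gamma\,i)^2}.\label{cand2}
\end{gather}

Given $J\subset\mathbb{N}=\{1,2,\ldots\}$, say that $i\in J$ is a {\em
leader of} $J$ if, for some $t$, $\ell_i(t)$ is positive and larger than
$\ell_k(t)$ for all other $k\in J$. A leader has strictly larger slope
than all earlier members of $J$. It is also a leader of any subset of
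$J$ which contains it.

Suppose $\nu(D)=0$ and $\sup_{i\in J}m_i=m^*$. The envelope
$\ell=\sup_{i\in J}\ell_i^+$ is convex, with finitely many linear pieces
on each bounded interval, and $\ell(t)/t\to m^*$. Since a.s.\ $m_i<m^*$
for all $i$, there are infinitely many leaders $j_1<j_2<\ldots$, and
their slopes increase to $m^*$. Let $t_r$ be the time at which the
envelope passes from line $j_r$ to line $j_{r+1}$, and put
\begin{equation*}
L_r=\xi_{j_r},\qquad y_0=0,\qquad y_r=\ell(t_r),\qquad
r(y)=\min\{r:y_r>y\}.
\end{equation*}

\begin{prop}\label{lines}
Suppose $\nu(D)=0$ and $J=\mathbb{N}$, and let $\phi_r=\phi(v(L_r))$.
\begin{itemize}
\item[(a)] $(L_r)$ is a Markov chain with initial law $\nu/\theta$ and
kernel $Q$. Given the chain, the $y_r-y_{r-1}$ are independent and
exponential with rates $\phi_r$.

\item[(b)] $(L_r)$ is determinantal with kernel $K$. In particular
$E\LL(B)=I(B)$. If $I(B)=\infty$, then $\LL(B)=\infty$ a.s.

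\item[(c)] $L_{r(y)}$ has law $\pi_y$, and
$E\card\{r:y\leq y_r\leq y'\}\leq\log(y'/y)$ for $0<y<y'$. The family
$r(y)-\card\{r:\phi_r\geq1/y\}$, $y>0$, is tight.
\end{itemize}
\end{prop}

\begin{proof}
(a) The line of a point $(\tau,x)$ reaches level $y$ at time
$\tau+v(x)y$. Take points $(\sigma_1,x_1),\ldots,(\sigma_r,x_r)$, and put
$v_i=v(x_i)$ and $e(y)=\min_i(\sigma_i+v_iy)$. Up to a null event, they
are the first $r$ leaders, in this order, if and only if
\begin{equation*}
v_1>\ldots>v_r,\qquad0<y_1<\ldots<y_{r-1}\quad\text{where }
y_i=\frac{\sigma_{i+1}-\sigma_i}{v_i-v_{i+1}},
\end{equation*}
and no other point $(\tau,x)$ satisfies
\begin{equation*}
\tau<\max_{0\leq y\leq y_{r-1}}\{e(y)-v(x)y\}
=\sigma_1+\sum_{i<r}\bigl(v_i-v(x)\bigr)^+(y_i-y_{i-1}).
\end{equation*}
This region has intensity
$\theta\sigma_1+\sum_{i<r}\phi(v_i)(y_i-y_{i-1})$. Apply the multivariate
Mecke formula \cite[Chapter 4]{LP} and change variables from
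$\sigma_{i+1}$ to $y_i$. The joint law of
$(\sigma_1,x_1,y_1,\ldots,y_{r-1},x_r)$ is found to be
\begin{equation*}
e^{-\theta\sigma_1}d\sigma_1\,\nu(dx_1)\prod_{i<r}
e^{-\phi(v_i)(y_i-y_{i-1})}\,dy_i\,(v_i-v_{i+1})^+\,\nu(dx_{i+1})
\end{equation*}
on $\{0<y_1<\ldots<y_{r-1}\}$. This proves (a).

(b) For $z,z'>v_*$, let $h(z,z')=\phi(z')\,(\psi(z')-\psi(z))^+$. Fix
$z'$ and consider $f(z)=\phi(z)\,h(z,z')$ for $z\geq z'$. Its right
derivative is
\begin{equation*}
f'(z)=\phi'(z)\,h(z,z')+\phi(z')/\phi(z).
\end{equation*}
Hence $f(z')=0$, $f'(z')=1$ and $df'=h(\cdot,z')\,d\phi'$. Integrating
twice,
\begin{equation}\label{pot}
h(z,z')=\frac{(z-z')^+}{\phi(z)}+\int\frac{(z-v)^+}{\phi(z)}\,h(v,z')\,d\nu.
\end{equation}
This also holds for $z<z'$, both sides being 0. Further,
\begin{equation}\label{unif}
Q\bigl(x,\{v\leq z'\}\bigr)\geq\frac{\phi(z')}{\phi(v(x))}
\quad\text{whenever }v(x)>z'.
\end{equation}
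As $v$ decreases along the chain, \eqref{unif} shows that from any
starting point the chain a.s.\ ends up in $\{v\leq z'\}$. There the
bounded function $h(v,z')$ vanishes. So, iterating \eqref{pot},
\begin{equation*}
\sum_{r\geq1}Q^r(x,dx')=h\bigl(v(x),v(x')\bigr)\,\nu(dx').
\end{equation*}
Since $\phi(z)/z\to\theta$, letting $z\to\infty$ in \eqref{pot} gives
$g(z')=\theta^{-1}\{1+\int h(v,z')\,d\nu\}$. This means that
$\sum_rP(L_r\in dx)=g(v(x))\,\nu(dx)$. By the Markov property, the $k$-th
factorial moment density at points with $v_1\geq\ldots\geq v_k$ is
\begin{equation*}
g(v_1)\prod_{i=2}^kh(v_{i-1},v_i)
=\Bigl(\prod_{i=1}^k\phi(v_i)\Bigr)\,\psi(v_1)
\prod_{i=2}^k\bigl(\psi(v_i)-\psi(v_{i-1})\bigr).
\end{equation*}
Subtracting consecutive rows of the matrix $[\psi(v_i\vee v_j)]$, one
sees that this equals $\det[K(x_i,x_j)]$.

Suppose $I(B)=\infty$. The sets $B\cap\{v\geq z\}$ have finite
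$I$-measure, which diverges as $z\downarrow v_*$. The number of $L_r$ in
such a set has variance at most equal to its mean, because $K$ is
symmetric. Chebyshev's inequality gives $\LL(B)=\infty$ a.s.

(c) A point $(\tau,x)$ is the first to reach level $y$ with probability
$\exp\{-y\,\phi(v(x)+\tau/y)\}$. Integrating in $\tau$ gives $\pi_y$.
Consequently,
\begin{equation}\label{rate}
E\phi_{r(y)}\leq y\int_{v_*}^\infty\phi\,\phi'\,e^{-y\phi}\,dz=\frac1y.
\end{equation}
By (a), $y\mapsto L_{r(y)}$ is a Markov jump process with jump rate
$\phi_{r(y)}$. Integrating \eqref{rate} bounds the mean number of its
jumps as claimed.

Finally, let $N=\card\{r:\phi_r\geq1/y\}$ and recall that $\phi_r$
decreases. If $r(y)>N+l$, then $y_r-y_{r-1}\leq y$ for
$r=N+1,\ldots,N+l$. By (a), this has probability at most $(1-e^{-1})^l$.
By \eqref{unif}, given $L_r$, the ratio $\phi_{r+1}/\phi_r$ is
stochastically smaller than a uniform variable on $(0,1)$. Using the
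Markov property at level $y$ and \eqref{rate},
\begin{equation*}
P\bigl(N\geq r(y)+l\bigr)\leq y\,E\phi_{r(y)+l}\leq2^{-l}.\qedhere
\end{equation*}
\end{proof}

The second proposition shows that three lines are eventually never
close to the top at once. It holds for all sets $J$ in a large class
simultaneously. This is what lets us handle dependent reinforcements.
Define
\begin{equation*}
\epsilon_r=j_r^{-1/4},\qquad u_r=t_r+\epsilon_r\,(t_r-\tau_{j_r}),\qquad
\lambda=\frac{m_0}{12\,\theta\,(1+m_0)},
\end{equation*}
and write $k\prec_ta$ to mean
\begin{equation*}
\ell_a(t)-\ell_k(t)\geq\lambda\,(1+m_k)\,\sqrt{a\vee k}.
\end{equation*}

\begin{prop}\label{sep}
Suppose $\nu(D)=0$. Almost surely, the following holds for every $J$
which contains all marked $i$ with $m_i\geq m_0$. For large $r$, the
index $j_r$ is a candidate, $t_r<u_r<t_{r+1}$, and for all
$t\in[u_{r-1},u_r]$:
\begin{itemize}
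\item[(a)] $k\prec_tj_r$ for each $k\in J\setminus\{j_r,j_{r+1}\}$ with
$\tau_k\leq t$;
\item[(b)] $j_{r+1}\prec_tj_r$ if $\ell(t)\leq(1-\epsilon_r)\,y_r$;
\item[(c)] $j_r\prec_tj_{r+1}$ if $\ell(t)\geq(1+\epsilon_r)\,y_r$, and in
particular if $t=u_r$.
\end{itemize}
\end{prop}

\begin{proof}
Say that $k$ {\em overtakes} $a$ if $k>a$ and $m_k>m_a$. In this case
\begin{equation}\label{cross}
\ell_k(t)-\ell_a(t)=m_k(\tau_k-\tau_a)\Bigl(\frac{t-\tau_a}{s_{a,k}}-1\Bigr),
\quad\text{where }s_{a,k}=\frac{\tau_k-\tau_a}{1-m_a/m_k}.
\end{equation}
Given the first $a$ points, the $s_{a,k}$ form a {\em homogeneous}
Poisson process on $(0,\infty)$, of rate $\int(1-m_a/m)^+d\nu>0$, whose
points are marked independently with probability $\gamma$. List them as
$s_{(1)}<s_{(2)}<\ldots$ and let $l_a$ be the rank of the first marked
one. We claim that a.s., for all large candidates $a$,
\begin{gather}
m_k\leq\overline{m}_a\quad\text{for }a<k\leq a+a^{3/4},\label{P1}\\
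s_{(l+1)}>(1+2a^{-1/4})\,s_{(l)}\quad\text{for }l\leq l_a,\label{P2}\\
a^{-1/4}(\tau_k-\tau_a)\geq\sqrt{k}/(4\theta)
\quad\text{for }k>a+a^{3/4}.\label{P3}
\end{gather}
By \eqref{cand2}, the probability that $a$ is a candidate violating
\eqref{P1} is $O(a^{-5/4})$. Whatever the rate of the Poisson process,
the conditional probability that \eqref{P2} fails is at most
\begin{equation*}
\sum_{l\geq1}(1-\gamma)^{l-1}\,2\,l\,a^{-1/4}=2\,\gamma^{-2}a^{-1/4}.
\end{equation*}
Together with \eqref{cand1}, this gives $O(a^{-5/4})$ again. So
\eqref{P1} and \eqref{P2} follow from the Borel--Cantelli lemma. As to
\eqref{P3}, note that $k-a\geq k^{3/4}/2$ and
$\tau_k=k/\theta+o(k^{2/3})$ a.s.

The rest of the argument is deterministic. Let $r$ be large and write
\begin{equation*}
a=j_r,\quad b=j_{r+1},\quad\epsilon=\epsilon_r,\quad s=s_{a,b}=t_r-\tau_a.
\end{equation*}
Thus $y_r=m_as$ and $u_r-\tau_a=(1+\epsilon)s$. Since $a$ is large,
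$\overline{m}_a\geq m_0$. Hence $\overline{m}_a$ is the slope of an
earlier member of $J$, and $a$ is a candidate. We shall use that
\begin{equation}\label{slope}
m_a\vee m_k\geq12\,\theta\,\lambda\,(1+m_k)\quad\text{for all }k.
\end{equation}
By \eqref{P1}, inequality \eqref{P3} applies to every overtaker of $a$.
Among the overtakers in $J$, the index $b$ has the least $s_{a,k}$, and
all marked overtakers are in $J$. So \eqref{P2} gives
\begin{equation}\label{second}
s_{a,k}>(1+2\epsilon)\,s\quad\text{for each overtaker }k\in J\setminus\{b\}.
\end{equation}
It follows that, on $(t_r,u_r]$, line $b$ is the only line of $J$ above
line $a$. In particular $u_r<t_{r+1}$. By \eqref{cross},
$\ell_b(u_r)-\ell_a(u_r)=\epsilon\,m_b(\tau_b-\tau_a)$. Since line $b$ is
steeper than all earlier lines of $J$, \eqref{P3} yields
\begin{equation}\label{old}
\ell_b(t)-\ell_k(t)\geq m_b\sqrt{b}/(4\theta)
\quad\text{for }t\geq u_r,\ k\in J,\ k<b.
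\end{equation}

Now let $t\in[u_{r-1},u_r]$ and let $k$ be as in (a). If $k<a$, use
\eqref{old} with $r-1$ in place of $r$. If $a<k\leq a+a^{3/4}$, then by
\eqref{P1} we have $m_k<m_a$ and $\ell_k(t)\leq\ell_l(t)$ for some
$l\in J$ with $l<a$. So the same bound applies, and $k\leq2a$. If
$k>a+a^{3/4}$ and $m_k\leq m_a$, then
$\ell_a(t)-\ell_k(t)\geq m_a(\tau_k-\tau_a)$. In the remaining case $k$
overtakes $a$, and \eqref{cross} and \eqref{second} give
\begin{equation*}
\ell_a(t)-\ell_k(t)\geq m_k(\tau_k-\tau_a)
\Bigl(1-\frac{1+\epsilon}{1+2\epsilon}\Bigr)
\geq\frac\epsilon3\,m_k(\tau_k-\tau_a).
\end{equation*}
In view of \eqref{P3}, in all four cases the difference is at least
$(m_a\vee m_k)\sqrt{a\vee k}/(12\theta)$. By \eqref{slope}, this proves
(a).

In (b) we have $t-\tau_a\leq(1-\epsilon)s$, so that
$\ell_a(t)-\ell_b(t)\geq\epsilon\,m_b(\tau_b-\tau_a)$. In (c) we have
$\ell(t)=\ell_b(t)$, so that
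\begin{equation*}
\ell_b(t)-\ell_a(t)=\Bigl(1-\frac{m_a}{m_b}\Bigr)\bigl(\ell(t)-y_r\bigr)
\geq\epsilon\,m_a(\tau_b-\tau_a).
\end{equation*}
In both cases, \eqref{P3} and \eqref{slope} give the result. Finally,
$\ell(u_r)\geq\ell_a(u_r)=(1+\epsilon)y_r$.
\end{proof}

We now build the urn on top of the Poisson process. The added mass is
divided into {\em families}. Family $i$, if it exists, is founded at time
$\tau_i$ and has color $\xi_i$. Suppose $n-1$ draws have been made. Let
$\rho_n(x,\cdot)$ be the conditional law of $A_n$, given the colors and
reinforcements obtained so far and given $X_n=x$. Let
$p_n(x)=\rho_n(x,(0,\infty))$. The $n$-th draw is the first event of one
of the following two kinds.
\begin{itemize}
\item An existing family $i$ rings, which it does at a rate equal to its
mass divided by $c_n$. Then $X_n=\xi_i$, and $A_n$ is sampled from
$\rho_n(\xi_i,\cdot)$ and added to the family.
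\item A Poisson point $i$ arrives with $U_i\leq1/c_n$. Then $X_n=\xi_i$.
If $U_i>p_n(\xi_i)/c_n$, we set $A_n=0$. Otherwise $A_n$ is sampled from
$\rho_n(\xi_i,\cdot)$ conditioned on $(0,\infty)$, and family $i$ is
founded with mass $A_n$.
\end{itemize}
Colors are drawn at rates proportional to $Z_{n-1}$, and $A_n$ has the
prescribed conditional law. So the sequence $(X_n,A_n)$ has the right
distribution, and we may take it to be the original one.

From here on, $J$ is the set of those $i$ which found a family. By
\eqref{ass} and the Cauchy--Schwarz inequality,
\begin{equation}\label{pn}
p_n(x)\geq\frac{c_n^2\,m(x)}{\beta\,(1+m(x))}.
\end{equation}
Hence $J$ contains all marked $i$ with $m_i\geq m_0$. Denote by $F_i(t)$
the mass of family $i$ at time $t$, by $T_i(t)$ the number of its draws
(the founding one included), and by $n(t)$ the total number of draws.
Both $F_i$ and $T_i$ vanish before $\tau_i$. The following lemma is proved
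in the Appendix.

\begin{lem}\label{growth}
Under \eqref{ass}, a.s.\ $n(t)<\infty$ for all $t$, and there is a random
$C<\infty$ such that, for all $i\in J$:
\begin{itemize}
\item[(a)] $F_i(t)\leq C\,i^2(1+m_i)\,e^{\ell_i(t)}$ and
$T_i(t)\leq C\,i^2e^{(m_i\vee m_0)(t-\tau_i)}$ for $t\geq\tau_i$;
\item[(b)] $e^{-\ell_i(t)}F_i(t)$ has a limit in $(0,\infty)$, and
$\liminf_te^{-\ell_i(t)}T_i(t)>0$;
\item[(c)] if $i>C$ is a candidate and $m_i\geq m_0$, then, for
$t\geq\tau_i$,
\begin{equation*}
F_i(t)\geq m_i\exp\{\ell_i(t)-i^{1/4}\}\quad\text{and}\quad
T_i(t)\geq\exp\{\ell_i(t)-2\,i^{1/4}\}.
\end{equation*}
\end{itemize}
\end{lem}

Only $O(t)$ Poisson points arrive by time $t$. So, by (a), the draws
which belong to no family, or to a family with $m_i<m_0$, number
\begin{equation}\label{poor}
O(t^3e^{m_0t})=o(n(t))\quad\text{a.s.}
\end{equation}
The equality comes from (b), applied to one family with $m_i>m_0$.

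\begin{proof}[{\bf Proof of Theorem \ref{main}}]
There are three steps.

\vspace{0.2cm}

{\bf (i) The case $\nu(D)>0$.}

\noindent Here $m^*<\infty$. By Lemma \ref{growth}, $e^{-m^*t}F_i(t)$
tends to a limit $W_i$, which is positive if and only if $\xi_i\in D$.
It is bounded by $C\,i^2(1+m^*)\,e^{-m^*\tau_i}$, and these bounds are
a.s.\ summable. By dominated convergence, $Z_n$ converges a.s.\ in total
variation to
\begin{equation*}
Z=\frac{\sum_{i\in J}W_i\,\delta_{\xi_i}}{\sum_{i\in J}W_i}.
\end{equation*}
For fixed $k$, the strong law for bounded martingale differences gives
$M_n\{X_k\}\asto Z\{X_k\}$. As $Z$ is carried by $\{X_1,X_2,\ldots\}$,
Scheff\'e's lemma shows that $M_n\to Z$ in total variation a.s. If
$\nu(B\cap D)>0$, a.s.\ some marked point has its color in $B\cap D$, and
so $Z(B)>0$. Otherwise, a.s.\ no point has its color there, and
$Z(B)=0$. Finally, $g(v)=\infty$ on $D$, while $g(v)\leq1/\nu(D)$ a.e.\
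on $D^c$ by Lemma \ref{calc}. Thus $I(B)<\infty$ if and only if
$\nu(B\cap D)=0$.

\vspace{0.2cm}

{\bf (ii) If $\nu(D)=0$, then \eqref{two} holds.}

\noindent Let $j_r$ and $L_r$ refer to the set $J$ of families. Let $a$
be a large leader, and suppose $k\in J$, $t\geq\tau_a$ and $k\prec_ta$.
By Lemma \ref{growth},
\begin{equation}\label{ratio}
\frac{F_k(t)}{F_a(t)}\leq\frac{C\,k^2(1+m_k)}{m_0}\,
e^{a^{1/4}-\lambda(1+m_k)\sqrt{a\vee k}}
\leq e^{-\frac\lambda2\sqrt{a\vee k}}.
\end{equation}
How large $a$ must be does not depend on $k$ or $t$. If $m_k\geq m_0$,
the final bound holds for $T_k(t)/T_a(t)$ too. The sum of these bounds
over $k$ tends to 0 as $a\to\infty$.

The initial mass $\theta$ is negligible, and so are the draws counted in
\eqref{poor}. By Proposition \ref{sep}(a), therefore, families $j_r$ and
$j_{r+1}$ own a fraction $1-o(1)$ of the mass and of the draws, uniformly
on $[u_{r-1},u_r]$. By Proposition \ref{sep}(c), at time $u_r$ this is
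true of family $j_{r+1}$ alone. It suffices to let $n_r=n(u_{r-1})$ for
large $r$, and $n_r=1$ for the finitely many other $r$.

\vspace{0.2cm}

{\bf (iii) If $\nu(D)=0$, then $\LL(B)$ is finite or infinite with
$I(B)$.}

\noindent Suppose $I(B)=\infty$. By Proposition \ref{lines}(b), infinitely
many leaders of $\mathbb{N}$ have their color in $B$. The marks are
independent of the lines, so infinitely many of these leaders are
marked. Their slopes eventually exceed $m_0$. Hence infinitely many of
them lie in $J$, and are thus leaders of $J$.

Suppose $I(B)<\infty$, and let $J_0$ be the set of marked indices. Since
$\ell(t)>m_0t$ for large $t$, every large leader $i$ of $J$ is a leader of
$J_0\cup\{i\}$. The event
\begin{equation*}
E_i=\bigl\{\xi_i\in B,\ i\text{ is a leader of }J_0\cup\{i\}\bigr\}
\end{equation*}
is independent of $U_i$. The marked points form a Poisson process with
$\gamma\nu$ in place of $\nu$, and this change does not affect $I$. By
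Proposition \ref{lines}(b),
\begin{equation*}
\gamma\sum_iP(E_i)=E\card\{\text{leaders of }J_0\text{ with color in }B\}
=I(B)<\infty.
\end{equation*}
Thus $\LL(B)<\infty$ a.s. The remaining assertions follow from
\eqref{two}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{exact}}]
Under \eqref{hom}, $J=\{i:U_i\leq p(\xi_i)\}$. So the points
$(\tau_i,\xi_i)$, $i\in J$, form a Poisson process with intensity
$d\tau\,p(x)\,\nu(dx)$, and Proposition \ref{lines} applies to them. This
proves (a), and shows that $\Lambda_n=L_{r(\log n)}$ has law
$\pi_{\log n}$.

For large $t$ we have $\ell(t)\geq m_0t$, and Lemma \ref{growth} gives
\begin{equation*}
\exp\{\ell(t)-O(t^{1/4})\}\leq n(t)\leq O(t^3)\,e^{\ell(t)}.
\end{equation*}
If $t(n)$ is the time of the $n$-th draw, then,
$\ell(t(n))/\log n\asto1$. Fix $\zeta>0$. By Proposition \ref{lines}(c),
with probability at least $1-2\zeta$ no $y_r$ lies in
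$[e^{-\zeta}\log n,\,e^{\zeta}\log n]$. Suppose this event occurs and $n$
exceeds a suitable a.s.\ finite bound. Then the line on top at time
$t(n)$ is $j_{r(\log n)}$. Moreover, if $r$ is such that
$t(n)\in[u_{r-1},u_r]$, one of (b) and (c) in Proposition \ref{sep}
applies at $t(n)$, because $\epsilon_r\to0$. By \eqref{ratio} and step
(ii), the family on top owns a fraction $1-o(1)$ of the mass and of the
draws. As $\zeta$ is arbitrary, (b) follows.

By step (ii), $R_n-r$ is a.s.\ bounded, $r$ being as above. We have just
seen that $r(\log n)\in\{r,r+1\}$ with probability tending to 1. So
$R_n-r(\log n)$ is tight, and (c) follows from Proposition
\ref{lines}(c).
\end{proof}

\begin{rem}
The same estimates give two sharp thresholds. Assume \eqref{ass} and
$m^*<\infty$.

First, let $\nu(D)>0$. By Lemma \ref{growth}, both $n(t)$ and the total
mass are of exact order $e^{m^*t}$. Arguing as in step (i), with $m^*/2$
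in place of $m^*$ and using only the families with $m_i<m^*$, one finds
\begin{equation*}
\sqrt n\,Z_n(D^c)\asto0\quad\Longleftrightarrow\quad
\nu\{m^*/2\leq m<m^*\}=0.
\end{equation*}
This is the counterpart, for general $S$, of the condition under which
dominated colors need not be discarded in the CLT of \cite{BCPR}.

Second, consider the loss $\Delta_n=\sum_{k\leq n}(m^*-m(X_k))$ due to
inferior treatments. Almost surely,
\begin{equation*}
\limsup_n\frac{\log n}{n}\,\Delta_n=
\begin{cases}0&\text{if }\nu(D)>0,\\\infty&\text{if }\nu(D)=0.\end{cases}
\end{equation*}
If $\nu(D)>0$ and $m_i\geq m_0$, in fact, $t\,e^{-m^*t}(m^*-m_i)\,T_i(t)$
tends to 0 and is at most $C\,i^2(1+m^*\tau_i)\,e^{-m^*\tau_i}$. Dominated
convergence and the bound $O(t^3e^{m_0t})$ in \eqref{poor} give the
claim. If $\nu(D)=0$, let $t$ be the larger of $u_{r-1}$ and the time at
which $\ell$ equals $(1-\epsilon_r)y_r$. With $a=j_r$ and $b=j_{r+1}$, we
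have $T_a(t)/n(t)\to1$ and $\log n(t)\geq(1-o(1))\,y_r$, while
\begin{equation*}
y_r\,(m^*-m_a)\geq y_r\,(m_b-m_a)=m_a\,m_b\,(\tau_b-\tau_a)\longrightarrow\infty.
\end{equation*}
\end{rem}

\vspace{0.1cm}

\begin{center}{\bf APPENDIX}\end{center}

\vspace{0.1cm}

\begin{proof}[{\bf Proof of Lemma \ref{growth}}]
We use the natural filtration of the construction. Fix $i$, work on
$\{i\in J\}$, and drop the index $i$ from $F_i,T_i,m_i,\tau_i$. Let
$a=F(\tau)$ and $q=\beta\,m(1+m)$. After time $\tau$, the reinforcements
of the family have compensator $F(t-)\,\mu_t(dx)\,dt$, where
$\mu_t=\rho_n(\xi_i,\cdot)/c_n$ with $n=n(t-)+1$. By \eqref{ass},
\begin{equation*}
\frac1\beta\leq\mu_t[0,\infty)\leq1,\qquad\int x\,\mu_t(dx)=m,\qquad
\int x^2\,\mu_t(dx)\leq q.
\end{equation*}
Condition on the $i$-th Poisson point and on all that happened before
it. By \eqref{ass} and \eqref{pn}, the conditional mean of $a$ is at most
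$\beta(1+m)$. If $m\geq m_0$, the conditional probability of
$\{a<\epsilon m\}$ is at most $\beta\epsilon^\eta/\gamma$.

The process $e^{-\ell_i(t)}F(t)$ is a non negative local martingale.
Hence it converges, and its supremum is finite and exceeds
$\beta\,i^2(1+m)$ with probability at most $i^{-2}$. By stopping at the
successive draws, this bound is valid up to their possible accumulation
time. But only finitely many families are founded in bounded time, so the
total rate of draws is locally bounded and the draws do not accumulate.
The Borel--Cantelli lemma now gives the first half of (a).

The compensator $\Theta$ of $T-1$ lies between
$\beta^{-1}\int_\tau^tF$ and $\int_\tau^tF$. Both
\begin{equation*}
\exp\{T-1-(e-1)\Theta\}\quad\text{and}\quad\exp\{1-T+(1-e^{-1})\Theta\}
\end{equation*}
are non negative local martingales starting at 1. The same argument
yields a random $C_1<\infty$ such that, for all $i\in J$ and $t\geq\tau$,
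\begin{equation}\label{count}
\frac1{2\beta}\int_\tau^tF\,ds-2\log i-C_1\leq T(t)
\leq2\int_\tau^tF\,ds+2\log i+C_1.
\end{equation}
The second half of (a) follows.

For the lower bounds, put $\kappa=q/(ma)$. By the Cauchy--Schwarz
inequality and $F\geq a$, the drift of $1/F$ satisfies
\begin{equation*}
-\int\frac{x}{F+x}\,\mu_t(dx)\leq-\frac{m^2}{mF+q}
\leq-\frac{m}{(1+\kappa)\,F}.
\end{equation*}
Let $\Gamma=q\int_\tau^\infty F^{-1}dt$, and let $E_\tau$ denote
expectation given the history up to time $\tau$ included. Since $1/F$ is
positive and starts at $1/a$, we get $E_\tau\Gamma\leq\kappa(1+\kappa)$.
Next, the drift of $\log F$ is
\begin{equation*}
F\int\log(1+x/F)\,\mu_t(dx)\in\bigl[m-q/(2F),\,m\bigr],
\end{equation*}
and its martingale part has predictable quadratic variation at most
$\Gamma$. By Doob's inequality,
\begin{equation}\label{logdev}
E_\tau\sup_{t\geq\tau}\,\abs{\log(F(t)/a)-\ell_i(t)}
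\leq\tfrac12E_\tau\Gamma+2\sqrt{E_\tau\Gamma}\leq3\,(1+\kappa)^2.
\end{equation}
So the supremum is a.s.\ finite. With \eqref{count}, this proves (b).

Finally, suppose $i$ is a candidate and $m\geq m_0$. This event is
decided before $a$ is sampled. Except with conditional probability
$O(i^{-\eta/16})$, we have $a\geq i^{-1/16}m$ and hence
$\kappa\leq i^{1/16}/\gamma$. In that case, the supremum in
\eqref{logdev} is at most $i^{1/4}/2$ except with conditional probability
$O(i^{-1/8})$. When both bounds hold,
\begin{equation*}
F(t)\geq m\exp\{\ell_i(t)-i^{1/4}\}\quad\text{for all }t\geq\tau.
\end{equation*}
By \eqref{cand1}, the unconditional probabilities of the exceptions are
summable in $i$. This proves the first half of (c). Inserting it in
\eqref{count} and using $T\geq1$, for large $i$ we obtain
\begin{equation*}
e^{\ell_i(t)}\leq1+2\beta\,e^{i^{1/4}}\bigl(T(t)+2\log i+C_1\bigr)
\leq e^{2i^{1/4}}\,T(t),
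\end{equation*}
which is the second half.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} G. Aletti, C. May and P. Secchi (2009) A central limit
theorem, and related results, for a two-color randomly reinforced urn,
{\em Adv. Appl. Probab.} 41.

\bibitem{AK} K.B. Athreya and S. Karlin (1968) Embedding of urn schemes
into continuous time Markov branching processes and related limit
theorems, {\em Ann. Math. Statist.} 39.

\bibitem{BCPR} P. Berti, I. Crimaldi, L. Pratelli and P. Rigo (2010)
Central limit theorems for multicolor urns with dominated colors, {\em
Stochastic Process. Appl.} 120; arXiv:0907.0676.

\bibitem{BMMU} J.E. Bj\"ornberg, C. Mailler, P. M\"orters and D. Ueltschi
(2024) A two-table theorem for a disordered Chinese restaurant process,
{\em Ann. Appl. Probab.} 34.

\bibitem{B} A. Borodin (2008) Loop-free Markov chains as determinantal
point processes, {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 44.

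\bibitem{G} P. Groeneboom (1988) Limit theorems for convex hulls, {\em
Probab. Theory Related Fields} 79.

\bibitem{HKPV} J.B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag (2006)
Determinantal processes and independence, {\em Probab. Surveys} 3.

\bibitem{J} S. Janson (2024) Almost sure and moment convergence for
triangular P\'olya urns, arXiv:2402.01299.

\bibitem{KLMS} W. K\"onig, H. Lacoin, P. M\"orters and N. Sidorova (2009)
A two cities theorem for the parabolic Anderson model, {\em Ann. Probab.}
37.

\bibitem{LP} G. Last and M. Penrose (2017) {\em Lectures on the Poisson
Process}, Cambridge University Press.

\bibitem{MF} C. May and N. Flournoy (2009) Asymptotics in
response-adaptive designs generated by a two-color, randomly reinforced
urn, {\em Ann. Statist.} 37.

\bibitem{MPS} P. Muliere, A.M. Paganoni and P. Secchi (2006) A randomly
reinforced urn, {\em J. Statist. Plann. Inference} 136.

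\bibitem{SFP} H. Sariev, S. Fortini and S. Petrone (2023) Infinite-color
randomly reinforced urns with dominant colors, {\em Bernoulli} 29;
arXiv:2106.04307.

\bibitem{ZHCC} L.-X. Zhang, F. Hu, S.H. Cheung and W.S. Chan (2014)
Asymptotic properties of multicolor randomly reinforced P\'olya urns, {\em
Adv. Appl. Probab.} 46.

\end{thebibliography}

\end{document}
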